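\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{observation}[equation]{Observation}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\title[The Neil Parabola and Cauchy's Formula]{The Carath\'eodory
Distance on the Neil Parabola via Cauchy's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We give a short proof of Knese's formula for the Carath\'eodory
  distance on the Neil parabola $\{(z,w)\in\D^2: z^2=w^3\}$. One
  application of Cauchy's formula replaces the maximization problem in
  the original proof and covers both cases of the formula. It also
  shows that the extremal function is unique up to an automorphism of
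  the disk.
\end{abstract}

\maketitle

\section{Introduction}

The Carath\'eodory pseudodistance measures how far apart two points of
a complex space can be sent by a holomorphic map into the unit disk
$\D$. It can rarely be computed. Jarnicki and Pflug \cite{J-P} asked
for its value on the \emph{Neil parabola}
\[
N=\{(z,w)\in\D^2: z^2=w^3\},
\]
a curve with a cusp at the origin. Once $N$ is parametrized, this
becomes a question in one variable:

\emph{How far apart can $h(\lambda)$ and $h(\delta)$ be, if $h$ is a
holomorphic self-map of $\D$ with $h'(0)=0$?}

The answer was found by G.~Knese \cite{KN} (see theorem
\ref{MainThm}). The extremal function is an explicit Blaschke product
$B$, of degree two or three according to the size of a certain number
$\alpha_0$.

Here we prove this without maximizing anything. It is enough to show
that no other admissible function $f$ agrees with $B$ at $\lambda$ and
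$\delta$. We multiply $f-B$ by a rational function, chosen so that the
product is holomorphic in $\D$ and has derivative zero at the origin.
Cauchy's formula expresses that derivative as the integral of a
function with nonnegative real part, and this forces $f=B$.

Section \ref{section:def} contains the definitions and statements.
The reduction to a uniqueness problem is made in section
\ref{section:reduction}, and that problem is solved in section
\ref{section:proof}. In section \ref{section:interp} we read off
Knese's mixed interpolation theorem.

\subsection{Earlier work}

The proof in \cite{KN} uses the Schwarz--Pick lemma and the maximum
principle to reduce to a family of Blaschke products indexed by the
closed disk. The resulting function of two real variables is put into
two closed forms. Unwanted local maxima are then excluded by computing
the Hessian at an arbitrary critical point, and a separate calculation
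compares the value at $\alpha_0$ with the value on the boundary. None
of these steps is needed below. We do take the candidate $B$ from
\cite{KN}, as well as the standard passage from $N$ to the disk.

Nikolov and Pflug \cite{N-P} study the curves $z^m=w^n$. They quote
Knese's formula, and their results recover it for special pairs of
points, such as those with $\operatorname{Re}(\lambda\bar\delta)\ge0$
or $\delta=-\lambda$. Agler and McCarthy \cite[section 10]{AM}
describe the extreme points among the normalized holomorphic functions
on $N$ with positive real part. We know of no earlier proof of the
full formula that avoids the maximization.

\subsection{Dual extremal problems}

The idea of certifying an extremal function by a rational kernel,
whose product with it has a prescribed argument on the circle, is
classical. See Macintyre and Rogosinski \cite{M-R}, Rogosinski and
Shapiro \cite{R-S}, and \cite[chapter 8]{DUR}. Davidson, Paulsen,
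Raghupathi and Singh \cite{DPRS} applied duality to the constraint
$h'(0)=0$. They obtained an interpolation criterion involving a family
of Pick matrices indexed by a sphere, and they also studied the
two-point problem. The kernel $P/(\zeta Q)$ of section
\ref{section:proof} belongs to the pre-annihilator described in
\cite[section 3]{DPRS}. Our contribution is the explicit choice of
this kernel. Once it is written down, no duality theorem is required.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Definitions and statements of results}\label{section:def}

We follow the notation of \cite{KN}. In particular, $\cO(X,Y)$ is the
set of holomorphic maps $X\to Y$.

\begin{itemize}
\item For $a\in\D$, the automorphism
\[
\phi_a(\zeta)=\frac{a-\zeta}{1-\bar a\zeta}
\]
of $\D$ is an involution exchanging $0$ and $a$. For $|a|=1$ the same
formula defines the constant function $a$.

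\item We put $m(a,b)=|\phi_b(a)|$, so that $\rho=\tanh^{-1}m$ is the
\emph{Poincar\'e distance}. Automorphisms of $\D$ preserve $m$ and
$\rho$.

\item The \emph{Carath\'eodory pseudodistance} on $N$ is
\[
c_N(x,y)=\sup\{\rho(F(x),F(y)): F\in\cO(N,\D)\}.
\]

\item The map $p(\zeta)=(\zeta^3,\zeta^2)$ is a bijection from $\D$
onto $N$. Away from the origin its inverse is $z/w$.

\item We write $\cS=\{h\in\cO(\D,\D): h'(0)=0\}$. By the chain rule,
$\psi\circ h\in\cS$ whenever $h\in\cS$ and $\psi\in\cO(\D,\D)$.

\item Normalized arc length on the unit circle $\T$ is denoted by
$\sigma$. By Fatou's theorem \cite[chapter 1]{DUR}, a bounded
holomorphic function $g$ on $\D$ has radial limits almost everywhere
on $\T$. Cauchy's formula and dominated convergence then give
\begin{equation}\label{cauchy}
\frac{g^{(n)}(0)}{n!}=\int_\T \bar\zeta^{\,n}g(\zeta)\,d\sigma(\zeta),
\qquad n\ge0.
\end{equation}
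\end{itemize}

The following is the main theorem of \cite{KN}.

\begin{theorem}[Knese's distance formula]\label{MainThm}
For nonzero $\lambda,\delta\in\D$, put
\[
\alpha_0=\frac12\left(\frac1{\bar\lambda}+\lambda
+\frac1{\bar\delta}+\delta\right).
\]
Then
\[
c_N(p(\lambda),p(\delta))=
\begin{cases}
\rho(\lambda^2,\delta^2) & \text{if } |\alpha_0|\ge1,\\
\rho(\lambda^2\phi_{\alpha_0}(\lambda),\delta^2\phi_{\alpha_0}(\delta))
& \text{if } |\alpha_0|<1.
\end{cases}
\]
Moreover, $c_N(p(0),p(\lambda))=\rho(0,\lambda^2)=\tanh^{-1}|\lambda|^2$
for every $\lambda\in\D$.
\end{theorem}

Since the proof identifies all extremal functions, it also gives the
interpolation theorem of \cite{KN}.

\begin{theorem}[Mixed interpolation]\label{thm:interp}
Let $z_1,z_2,z_3\in\D$ be distinct and let $w_1,w_2\in\D$. The problem
\[
F(z_1)=w_1,\qquad F(z_2)=w_2,\qquad F'(z_3)=0
\]
has a solution $F\in\cO(\D,\D)$ exactly when
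\[
\rho(w_1,w_2)\le c_N\bigl(p(\phi_{z_3}(z_1)),p(\phi_{z_3}(z_2))\bigr).
\]
When equality holds there is only one solution, and it is a Blaschke
product of degree two or three.
\end{theorem}

\subsection{Holomorphic maps on the Neil parabola and on the disk}

We need two standard facts. A function on $N$ is called holomorphic if
it is locally the restriction of a holomorphic function on an open
subset of $\mathbb{C}^2$.

\begin{observation}\label{obs:N}
If $F\in\cO(N,\D)$, then $F\circ p\in\cS$. Each function
$\zeta^2\phi_a(\zeta)$ with $|a|\le1$ arises in this way.
\end{observation}

\begin{proof}
The first assertion follows from the chain rule, since $p'(0)=(0,0)$.
For the second, take
\[
F(z,w)=\frac{aw-(1-|a|^2)z-\bar a w^2}{1-\bar a^2w}.
\]
This is holomorphic on $\D^2$, and
\[
F(p(\zeta))=\frac{\zeta^2(a-\zeta)(1+\bar a\zeta)}{1-\bar a^2\zeta^2}
=\zeta^2\phi_a(\zeta).
\]
In particular $F$ maps $N=p(\D)$ into $\D$.
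\end{proof}

\begin{observation}\label{obs:psi}
If $m(a',b')\le m(a,b)$, there is a map $\psi\in\cO(\D,\D)$ with
$\psi(a)=a'$ and $\psi(b)=b'$ which either is an automorphism or
satisfies $\sup_\D|\psi|<1$.
\end{observation}

\begin{proof}
Choose $s$ with $|s|\le1$ and $s\phi_b(a)=\phi_{b'}(a')$, and let
$\psi(\zeta)=\phi_{b'}(s\phi_b(\zeta))$. The two alternatives
correspond to $|s|=1$ and $|s|<1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduction of theorem \ref{MainThm} to a uniqueness problem on $\D$}
\label{section:reduction}

If $h\in\cS$, then $\phi_{h(0)}\circ h$ vanishes to order at least two
at $0$, so $m(h(\lambda),h(0))\le|\lambda|^2$ by the Schwarz lemma.
Equality holds for $h(\zeta)=\zeta^2$. Together with observation
\ref{obs:N}, this proves the last sentence of theorem \ref{MainThm}.
The case $\lambda=\delta$ is trivial, so from now on $\lambda$ and
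$\delta$ are distinct and nonzero.

Let $\alpha$ be the point of $\overline{\D}$ nearest to $\alpha_0$.
Thus
\begin{equation}\label{alpha}
\alpha_0=(1+t)\alpha,\quad\text{where } t\ge0,
\text{ and } t=0 \text{ unless } |\alpha|=1.
\end{equation}
Define
\[
B(\zeta)=\zeta^2\phi_\alpha(\zeta).
\]
Then $B\in\cS$ and $|B|=1$ on $\T$. If $|\alpha_0|<1$ we have
$B=\zeta^2\phi_{\alpha_0}$, and otherwise $B=\alpha\zeta^2$ with
$|\alpha|=1$. In both cases, therefore, theorem \ref{MainThm} asserts
that
\begin{equation}\label{goal}
c_N(p(\lambda),p(\delta))=\rho(B(\lambda),B(\delta)).
\end{equation}

\begin{prop}\label{prop:reduction}
Suppose that no member of $\cS$ other than $B$ agrees with $B$ at both
$\lambda$ and $\delta$. Then every $h\in\cS$ satisfies
\begin{equation}\label{extremal}
m(h(\lambda),h(\delta))\le m(B(\lambda),B(\delta)),
\end{equation}
with equality only if $h$ is $B$ followed by an automorphism of $\D$.
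In particular, \eqref{goal} holds.
\end{prop}

\begin{proof}
Assume that $m(h(\lambda),h(\delta))\ge m(B(\lambda),B(\delta))$. Take
$\psi$ as in observation \ref{obs:psi}, sending $h(\lambda)$ to
$B(\lambda)$ and $h(\delta)$ to $B(\delta)$. Since $\psi\circ
h\in\cS$, the hypothesis gives $\psi\circ h=B$. As $\sup_\D|B|=1$, the
map $\psi$ must be an automorphism. Hence $h=\psi^{-1}\circ B$, and
the two sides of \eqref{extremal} are equal. This proves
\eqref{extremal} and its equality case, and \eqref{goal} follows by
observation \ref{obs:N}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of theorem \ref{MainThm}}\label{section:proof}

It remains to verify the hypothesis of proposition
\ref{prop:reduction}.

\begin{lemma}\label{lemma:unique}
If $f\in\cS$ agrees with $B$ at $\lambda$ and $\delta$, then $f=B$.
\end{lemma}

\begin{proof}
Let $g=(f-B)P/Q$, where
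\begin{align*}
P(\zeta)&=(1-\bar\alpha\zeta)^2-2t\bar\alpha\zeta,\\
Q(\zeta)&=(\zeta-\lambda)(1-\bar\lambda\zeta)
          (\zeta-\delta)(1-\bar\delta\zeta).
\end{align*}
The only zeros of $Q$ in $\overline{\D}$ are simple zeros at $\lambda$
and $\delta$, where $f-B$ vanishes. So $g$ is bounded and holomorphic
on $\D$.

At the origin, \eqref{alpha} and the definition of $\alpha_0$ give
\[
P(\zeta)=1-2\bar\alpha_0\zeta+O(\zeta^2),\qquad
Q(\zeta)=\lambda\delta\bigl(1-2\bar\alpha_0\zeta+O(\zeta^2)\bigr).
\]
Hence $(P/Q)'(0)=0$. Since also $(f-B)'(0)=0$, we have $g'(0)=0$.

On the circle, $(\zeta-a)(1-\bar a\zeta)=\zeta|1-\bar a\zeta|^2$ for
every $a$. We use this with $a=\lambda,\delta,\alpha$, and note that
$t\bar\alpha B=t\zeta^2$ by \eqref{alpha}. The result is that, on $\T$,
\[
Q=\zeta^2|Q|,\qquad
BP=-\zeta^3\bigl(|1-\bar\alpha\zeta|^2+2t\bigr)=-\zeta^3|P|.
\]
Writing $f-B=-B(1-\bar Bf)$ on $\T$, we obtain from \eqref{cauchy}
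\[
0=g'(0)=\int_\T\bar\zeta g\,d\sigma
=\int_\T(1-\bar Bf)\left|\frac PQ\right|d\sigma .
\]
Almost everywhere on $\T$ we have $|\bar Bf|\le1$ and $|P/Q|>0$.
Taking real parts therefore shows that $\bar Bf=1$ almost everywhere.
Thus $f-B$ has boundary values zero, and $f=B$ by \eqref{cauchy}.
\end{proof}

Theorem \ref{MainThm} is now proved. The argument also accounts for
the number $\alpha_0$: the logarithmic derivative of $Q$ at the origin
is $-2\bar\alpha_0$, and $P$ is chosen to match it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of theorem \ref{thm:interp}}\label{section:interp}

The points $\lambda=\phi_{z_3}(z_1)$ and $\delta=\phi_{z_3}(z_2)$ are
distinct and nonzero. Setting $h=F\circ\phi_{z_3}$, we are looking for
$h\in\cS$ with $h(\lambda)=w_1$ and $h(\delta)=w_2$. By \eqref{goal},
the stated condition reads $m(w_1,w_2)\le m(B(\lambda),B(\delta))$. It
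is necessary by \eqref{extremal}. It is sufficient because observation
\ref{obs:psi} supplies a solution of the form $\psi\circ B$.

If equality holds, proposition \ref{prop:reduction} shows that every
solution is $h=\psi\circ B$ for an automorphism $\psi$. So $h$, and
with it $F$, is a Blaschke product of degree two or three. Finally,
$B(\lambda)\ne B(\delta)$, since otherwise a constant function would
give equality in \eqref{extremal}. An automorphism of $\D$ is
determined by its values at two points, so $\psi$ is unique. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
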